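\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\IG{\mathrm{IG}}
\def\Gr{\mathrm{Gr}}
\def\supp{\operatorname{supp}}
\def\id{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremHS}{Theorem (Henriques--Speyer)}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}

\begin{document}

\title{The Multidimensional Cube Recurrence with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques and Speyer proved that the nowhere vanishing solutions of the multidimensional cube recurrence form an irreducible variety with the Laurent property, and that for the unit cube this variety closes up to the isotropic Grassmannian $\IG(n-1,2n)$. We extend their first theorem to the boundary of this closure. We determine all the patterns of zeros that a nonnegative point can have; they are indexed by chord diagrams on a $2n$-gon. The complex points with any one of these patterns form an irreducible variety, whose codimension is the total length of the chords minus the number of crossings. This variety has a transcendence basis, chosen among the variables, in which every variable is a Laurent polynomial. Every rhombus tiling also gives a basis with the Laurent property, made of monomials in the variables. Finally, the nonnegative points with a given pattern form a cell, and these cells decompose a closed ball according to the Bruhat order.
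\end{abstract}

\section{Introduction}
\subsection{Statement of results}

Let $n\ge2$ and let $\Pi=\{0,1\}^n$. The \emph{multidimensional cube recurrence} on $\Pi$ is the system
\begin{equation}\label{cube}
x_{I+e_j+e_\ell}\,x_{I+e_k}=x_I\,x_{I+e_j+e_k+e_\ell}+x_{I+e_j+e_k}\,x_{I+e_\ell}+x_{I+e_k+e_\ell}\,x_{I+e_j},\qquad j<k<\ell,
\end{equation}
with one equation for each three dimensional face of the cube. Let $Y^\circ\subset(\CC^\times)^\Pi$ be its set of solutions. Let $Y$ be the set of points in the closure of $Y^\circ$ in $\CC^\Pi$ which are nonzero at some even vertex and at some odd vertex. Let $X$ be the quotient of $Y$ by the separate rescaling of the even and the odd coordinates. We start from the following result of~\cite{HS}, which is trivial for $n=2$.

\begin{theoremHS}
$Y^\circ$ is irreducible of dimension $\binom{n+1}2+1$, and $X\cong\IG(n-1,2n)$. The vertices of any rhombus tiling $T$ of the $2n$-gon form a subset of $\Pi$ whose variables are a transcendence basis. In this basis every $x_I$ is a Laurent polynomial with integer coefficients, which also has a subtraction free rational expression.
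\end{theoremHS}

Our purpose is to allow some of the variables to vanish. We write $\supp x=\{I:x_I\ne0\}$.

A \emph{diagram} is an involution $g$ of $\ZZ$ such that
\[
g(c+2n)=g(c)+2n,\qquad |g(c)-c|\le n,
\]
and such that every interval of $n$ consecutive integers contains a cycle $\{c,g(c)\}$, possibly a fixed point. The pairs $(p,q)$ with $p<q=g(p)$ are the \emph{arcs} of $g$. Modulo $2n$ they become chords joining sides of a $2n$-gon, and the length of a chord is $q-p$. Put
\[
\kappa(g):=(\text{total length of the chords})-(\text{number of crossing pairs of chords}),
\]
\[
r_g(i,j):=\#\{\text{arcs }(p,q):p\le i,\ q\ge j\}\qquad(i<j).
\]
We write $g\le h$ if $r_g\le r_h$ everywhere.

Identify a vertex $(i_1,\dots,i_n)$ with the subset $\{c:i_c=1\}\cup\{c+n:i_c=0\}$ of $\ZZ/2n$. Thus a vertex is a choice of one point from each antipodal pair. Call $I$ \emph{$g$-admissible} if
\begin{equation}\label{adm}
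|I\cap[j,i+n]|\ge r_g(i,j)\qquad\text{whenever } i<j\le i+n,
\end{equation}
where the interval is read modulo $2n$. Let $M_g$ be the set of $g$-admissible vertices that have a $g$-admissible neighbor in the cube, and set
\[
Y_g^\circ:=\{x\in Y:\supp x=M_g\},\qquad Y_g^+:=Y_g^\circ\cap\RR_{\ge0}^\Pi .
\]
For $g=\id$ we have $M_g=\Pi$ and $Y_g^\circ=Y^\circ$. We prove two theorems.

\begin{theorem1}
For every diagram $g$, the variety $Y_g^\circ$ is smooth and irreducible of dimension $\binom{n+1}2+1-\kappa(g)$. Its coordinate ring has the following transcendence bases, in each of which every $x_I$ is a Laurent polynomial.
\begin{enumerate}
\item[(i)] There is a basis $\{x_J\}_{J\in S}$ with $S\subset M_g$. It identifies $Y_g^+$ with $\RR_{>0}^S$.
\item[(ii)] Every rhombus tiling $T$ gives a basis consisting of Laurent monomials in the variables. For $g=\id$ this is the basis of Henriques and Speyer.
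\end{enumerate}
\end{theorem1}

\begin{theorem2}
The map $g\mapsto M_g$ is a bijection from diagrams to supports of nonnegative points of $Y$. The closure of $Y_g^+$ in $Y$ is $\bigcup_{h\ge g}Y_h^+$. The nonnegative part of $X$ is the closure of its positive part, and is homeomorphic to a closed ball of dimension $\binom{n+1}2-1$.
\end{theorem2}

Henriques and Speyer also treat boxes with sides longer than $1$. We show in Section~\ref{remarks} that Theorem~2 does not carry over to that setting.

\subsection{Motivation}

The model for these results is the Grassmannian. Scott~\cite{Sc} found sets of Pl\"ucker coordinates in which all the others are Laurent polynomials. Postnikov~\cite{Po} classified the patterns of zeros of totally nonnegative points, Knutson, Lam and Speyer~\cite{KLS} studied the resulting positroid varieties, and Muller and Speyer~\cite{MS} proved that the Laurent property holds on each of them.

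Positroids occur in the boundary of the cube recurrence. Let $g$ consist of $k$ chords of length $k$ over one corner of the polygon, and $n-1-k$ chords of length $n-1-k$ over the opposite corner. Up to rotation, $M_g$ is the set of vertices with $k$ or $k+1$ ones. One term of~\eqref{cube} disappears, and the remaining terms form a Pl\"ucker relation for $\Gr(k+1,n+1)$. So the varieties $Y_g^\circ$ interpolate between the cube recurrence and the octahedron recurrence.

For the cube recurrence itself, Laurentness was first proved for $n=3$ by Fomin and Zelevinsky~\cite{FZ}, and Carroll and Speyer~\cite{CS} explained it combinatorially. Lam and Pylyavskyy~\cite{LP} placed the bases of~\cite{HS} among the seeds of a Laurent phenomenon algebra. George~\cite{Ge} related the positive part of $X$ to the positive Grassmannian and to electrical networks, and asked for lower strata corresponding to networks that are not well connected. These works concern the case $g=\id$.

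The paper closest to ours in method is that of Shevchenko~\cite{Sh}. It decomposes a totally nonnegative Lagrangian Grassmannian into cells, by means of rotationally symmetric plabic graphs and affine permutations. Our subspaces are not of middle dimension, so their affine permutations are not symmetric, and we obtain the diagram from an auxiliary subspace. The technique of adding and removing bridges comes from the theory of positroids; see~\cite{La}. That the nonnegative part of $X$ is a ball is an application of the flow of Galashin, Karp and Lam~\cite{GKL}.

\section{The Isotropic Grassmannian}

We call an antipodal pair $\{c,c+n\}$ a \emph{direction}. We write $I^c$, $I^{cd}$, and so on, for the vertex obtained from $I$ by changing the choice in the indicated directions. Three directions give six points on the circle, and the vertices on the left side of~\eqref{cube} are the two that take every other one of these points. Hence the rotation $c\mapsto c+1$ preserves $Y$.

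Let $V=\CC^{2n}$ have basis $f_1,\dots,f_{2n}$, and put $f_{c+2n}=(-1)^nf_c$. Let $V$ act on the exterior algebra on $\epsilon_1,\dots,\epsilon_n$, with $f_i$ acting as $\epsilon_i\wedge$ and $f_{n+i}$ as $(-1)^{i-1}\iota_i$, where $\iota_i$ is the contraction dual to $\epsilon_i$. The anticommutator is a symmetric form on $V$, and $\langle f_c,f_d\rangle\neq0$ exactly when $d\equiv c+n$. For $E\subset\ZZ/2n$, let $\CC^E$ be the span of the $f_c$ with $c\in E$. We call $E$ \emph{isotropic} if it contains no antipodal pair.

Let $\epsilon_I$ be the increasing wedge of the $\epsilon_i$ with $i\in I\cap[1,n]$. Then $f_c$ kills $\epsilon_I$ if $c\in I$, and sends it to $\pm\epsilon_{I^c}$ otherwise. To $x\in\CC^\Pi$ associate $\sum\pm x_I\epsilon_I$, with a minus sign exactly when $4$ divides $|I\cap[1,n]|$. Let $s_+$ and $s_-$ be its even and odd parts.

The isomorphism of~\cite[Section 5]{HS} is as follows. A point $x$ lies in $Y$ if and only if $s_+$ and $s_-$ are pure spinors whose annihilators $L_+,L_-\subset V$ meet in dimension $n-1$, and $x$ is sent to
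\[
K=K(x):=L_+\cap L_-.
\]
The isotropic vectors of $K^\perp$ are those of $L_+\cup L_-$. We use two standard properties of pure spinors~\cite{Ch}.

\begin{enumerate}
\item[(S1)] If $E$ is isotropic, then $\big(\prod_{c\in E}f_c\big)s_\pm\ne0$ if and only if $L_\pm\cap\CC^E=0$.
\item[(S2)] The points of $Y$ with $x_I\ne0$ are parametrized by $x_I\in\CC^\times$ and a skew symmetric matrix with nonzero $0$th row, indexed by $0$ and the $n$ directions. Up to a fixed sign, $x_J/x_I$ is the principal Pfaffian on the directions in which $J$ differs from $I$, together with $0$ if their number is odd.
\end{enumerate}

By (S2), every vertex of $\supp x$ has a neighbor in $\supp x$, and the indicator function of an edge of the cube lies in $Y$.

Fix $x\in Y$. For isotropic $E$, let $\rho(E)$ be the minimum of $|I\cap E|$ over $I\in\supp x$, and let $F(E)\subset\supp x$ be the set where it is attained. Call $E$ \emph{mixed} if $F(E)$ has vertices of both parities.

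\begin{lemma}\label{rank}
Let $E$ be isotropic.
\begin{enumerate}
\item[(a)] $\dim K\cap\CC^E=\rho(E)$. For a chain $E_1\subset\dots\subset E_k$ of isotropic sets, the $F(E_i)$ have a common element.
\item[(b)] $\dim K^\perp\cap\CC^E$ is $\rho(E)$ if $E$ is mixed, and $\rho(E)+1$ otherwise.
\item[(c)] For adjacent vertices $I$ and $J$, the Pl\"ucker coordinate $\Delta_{I\cap J}(K)$ is nonzero if and only if $x_Ix_J\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $K^\perp\cap\CC^E$ is isotropic, so it lies in $L_+$ or in $L_-$. Hence it is the larger of the two spaces $L_\pm\cap\CC^E$, and $K\cap\CC^E$ is the smaller. Their dimensions differ by at most $1$.

Let $U$ be $L_+$, $L_-$ or $K$, and let $M$ be respectively the even part, the odd part or the whole of $\supp x$. By (S1) and the preceding paragraph, $U\cap\CC^E=0$ if and only if some $I\in M$ is disjoint from $E$. For $I\in M$, applying this to $E\setminus I$ gives $\dim U\cap\CC^E\le|I\cap E|$.

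Given a chain, choose $E'\subset E_k$ such that $\CC^{E'\cap E_i}$ is a complement to $U\cap\CC^{E_i}$ in $\CC^{E_i}$ for each $i$. Some $I\in M$ is disjoint from $E'$, and this $I$ has $|I\cap E_i|\le\dim U\cap\CC^{E_i}$ for all $i$. So $\dim U\cap\CC^E=\min_{I\in M}|I\cap E|$, and (a) and (b) follow.

Finally, let $B=I\cap J$. Taking orthogonal complements, $\Delta_B(K)\ne0$ if and only if $K^\perp\cap\CC^{B+n}=0$. This says that $\supp x$ has a vertex of each parity containing $B$, which is (c).
\end{proof}

\section{Combinatorics of Chord Diagrams}

In this section we attach a diagram to every point of $Y$ and see how it changes under certain one parameter groups. We begin with the facts that we take from the literature.

For a subspace $U\subset V$ write $U[b,c]=U\cap\CC^{[b,c]}$. There is a unique bijection $g_U$ of $\ZZ$, with $g_U(c+2n)=g_U(c)+2n$ and $|g_U(c)-c|\le n$, such that
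\begin{equation}\label{perm}
\dim U[j,i+n]=\#\{c\ge j:g_U(c)\le i\}
\end{equation}
for all intervals with at most $2n$ elements. Here $g_U+n$ is the bounded affine permutation~\cite{KLS} of a matrix with kernel $U$. Matroid duality gives $g_{U^\perp}=g_U^{-1}$. If $U$ is totally nonnegative, then $g_U$ determines which Pl\"ucker coordinates of $U$ vanish~\cite{Po,Oh}. In particular, such a $U$ is totally positive if its cyclically consecutive Pl\"ucker coordinates are nonzero.

Our order on diagrams is the Bruhat order of the affine symmetric group~\cite[Theorem 8.3.7]{BB}. Let $s_a$ exchange $a+2nk$ and $a+1+2nk$ for all $k$. For an involution $g$, put $g\star a=gs_a$ if $g$ commutes with $s_a$, and $g\star a=s_ags_a$ otherwise. Call $a$ a \emph{descent} of $g$ if $g(a)>g(a+1)$. Then $g\star a<g$ if $a$ is a descent, and $g\star a>g$ otherwise. Only $\id$ has no descent. The \emph{lifting property} of Richardson--Springer and Hultman~\cite[Lemma 3.9]{Hu} states that, if $g\le h$ and $a$ is a descent of $h$, then $\min(g,g\star a)\le h\star a$.

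The last condition in the definition of a diagram can be written as
\begin{equation}\label{axis}
r_g(i,i+1)+r_g(i+n,i+n+1)<n\qquad\text{for all }i,
\end{equation}
since the left side counts the points of $[i+1,i+n]$ that $g$ moves out of this interval.

\begin{proposition}\label{diagram}
For each $x\in Y$ there is a unique diagram $g$ with $\rho([j,i+n])=r_g(i,j)$ for all $i<j\le i+n$. For each arc $(p,q)$ of $g$, there is a vector in $K[q,p+n]$ whose coordinates at $q$ and $p+n$ are nonzero.
\end{proposition}

\begin{proof}
Choose $K'$ with $K\subset K'\subset K^\perp$ such that $K'/K$ is a non-isotropic line, and let $g=g_{K'}$. The space $K'^\perp$ is of the same kind, and the isotropic vectors of either space are those of $K$. So $K'$, $K'^\perp$ and $K$ have the same intersection with $\CC^E$ for isotropic $E$. By~\eqref{perm}, $g$ and $g^{-1}$ agree at every point which either of them decreases. Hence $g$ is an involution.

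Lemma~\ref{rank}(a) and~\eqref{perm} give the formula for $\rho$ and the stated vectors. Condition~\eqref{axis} holds because $K[i+1,i+n]\oplus K[i+n+1,i+2n]\subset K$. Finally, $r_g$ determines the arcs of $g$.
\end{proof}

We call these vectors \emph{arc vectors}. Let $Y_g$ be the set of points with diagram $g$. The diagram of a point depends only on its support, and enlarging the support can only decrease the diagram.

For $j\in\ZZ$, let $I_j(g)$ be the vertex such that, for $j-n\le i<j$,
\begin{equation}\label{neckdef}
i+n\in I_j(g)\iff g(i)\ge j.
\end{equation}
We call these the \emph{necklace vertices} of $g$, by analogy with~\cite{Po}. One checks from~\eqref{neckdef} that $I_j(g)=I_{j+1}(g)$ whenever $g(j)>j$.

\begin{lemma}\label{necklace}
Let $h\ge g$ and $x\in Y_h$. Then $x_{I_j(g)}\ne0$ if and only if $I_j(h)=I_j(g)$. This holds for all $j$ if and only if $h=g$.
\end{lemma}

\begin{proof}
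The vertex $I_j(g)$ is the only one which gives equality in~\eqref{adm} for this $j$ and all $i$. So $I_j(h)\in\supp x$ by Lemma~\ref{rank}(a). If $I_j(g)\in\supp x$, then $r_h(i,j)\le r_g(i,j)$ for all $i$. Since $h\ge g$, equality holds, and $I_j(h)=I_j(g)$. The last claim follows because the necklace vertices determine $r_g$.
\end{proof}

\begin{lemma}\label{kappa}
If $a$ is a descent of a diagram $h$, then $h\star a$ is a diagram and $\kappa(h\star a)=\kappa(h)-1$.
\end{lemma}

\begin{proof}
The bound on the lengths of arcs and condition~\eqref{axis} both pass from $h$ to $h\star a<h$. If $(a,a+1)$ is an arc, it is deleted; it has length $1$ and crosses nothing.

Otherwise the endpoints $a$ and $a+1$ are exchanged. If one of them is fixed by $h$, one chord is shortened by $1$. If both are left ends or both are right ends of arcs, two nested chords become crossing, with the same total length. In the remaining case, two crossing chords become noncrossing and each is shortened by $1$.
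\end{proof}

Call a vertex $I$ \emph{$a$-high} if $a\in I$ and $a+1\notin I$. In that case let $I'=I^{a,a+1}$, which contains $a+1$ and $a+n$. Define $(N_ax)_I=x_{I'}$ if $I$ is $a$-high and $(N_ax)_I=0$ otherwise. The \emph{bridge} at $a$ is
\[
u_a(t):=\exp(tN_a)=1+tN_a .
\]
On spinors, with the signs chosen above, $N_i=\epsilon_i\iota_{i+1}$ for $1\le i<n$, and $N_n=-\epsilon_1\epsilon_n$, while $N_{a+n}$ is the transpose of $N_a$. So $u_a(t)$ belongs to the spin group and preserves $Y$. Taking commutators, we find that it acts on $V$ by
\begin{equation}\label{bridgeV}
f_{a+1}\mapsto f_{a+1}+tf_a,\qquad f_{a+n}\mapsto f_{a+n}+tf_{a+n+1},
\end{equation}
and fixes the other basis vectors.

\begin{lemma}\label{bridge}
Let $x\in Y_h$ and $t\neq0$.
\begin{enumerate}
\item[(a)] The diagram of $u_a(t)x$ is $h$ or $h\star a$.
\item[(b)] Let $a$ be a descent of $h$. If $h(a)=a+1$, assume that $[a+2,a+n-1]$ is mixed. Then the diagram of $u_a(t)x$ is $h\star a$.
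\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the new diagram; it can be computed from $u_a(t)K'$. The map~\eqref{bridgeV} preserves $\CC^{[j,i+n]}$ unless $j\equiv a+1$ or $i\equiv a$. By~\eqref{perm}, $g$ lies in $\{h,hs_a,s_ah,s_ahs_a\}$. The involutions in this set are $h$ and $h\star a$, which proves (a).

For (b) we must show that $g\ne h$. Suppose that $h(a+1)=p<a$. The bridge takes the arc vector of $(p,a+1)$ to a vector supported in $[a,p+n]$ and nonzero at $a$. So $g(a)\le p<h(a)$. In the same way, if $h(a)=q>a+1$, then $g(a+1)\ge q>h(a+1)$.

There remains the case $h(a)=a+1$. Let $E=[a+2,a+n-1]$. We have $\rho([a+1,a+n])=\rho(E)+1$, so every vertex of $F(E)$ contains $a+1$ or $a+n$. Since $E$ is mixed, some $I'\in F(E)$ contains both. The corresponding $a$-high vertex $I$ meets $[a+1,a+n]$ in only $\rho(E)$ points. Hence $x_I=0$ and $(u_a(t)x)_I=tx_{I'}\ne0$, which gives $r_g(a,a+1)<r_h(a,a+1)$.
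\end{proof}

\section{Nonnegative Solutions}

We now prove Theorem~2. In this section, $Y_g^+$ denotes the set of nonnegative points of $Y_g$. Proposition~\ref{closure} shows that this agrees with the definition in the introduction.

\begin{proposition}\label{tnn}
Every nonnegative $x\in Y$ is a limit of positive points, and $K(x)$ is totally nonnegative. The nonnegative part of $X$ is homeomorphic to a closed ball of dimension $\binom{n+1}2-1$.
\end{proposition}

\begin{proof}
Let $H=\sum_{a=1}^{2n}N_a$. On $\CC^\Pi$ it has nonnegative entries, and it is irreducible on each parity class. So $\exp(tH)x$ is positive for all $t>0$, which proves the first claim.

On $V$ it acts by $f_c\mapsto f_{c-1}+f_{c+1}$. This is the operator $\tau$ of~\cite[Section 3]{GKL} for $\Gr(n-1,2n)$. It is shown there that $\exp(t\tau)$, for $t>0$, takes totally nonnegative subspaces to totally positive ones. Starting from the indicator function of an edge, for which $K$ is a coordinate subspace, we obtain a positive point whose $K$ is totally positive.

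Among positive points, this condition is open. It is also closed, since the cyclically consecutive Pl\"ucker coordinates of $K$ are nonzero by Lemma~\ref{rank}(c). The positive points form a connected set, being an orthant in the variables of a tiling. So $K$ is totally positive at all of them, and totally nonnegative at their limits.

Finally, $\exp(t\tau)$ is a contractive flow on an affine chart containing $\Gr_{\ge0}(n-1,2n)$~\cite[Section 3]{GKL}. By~\cite[Lemma 2.3]{GKL}, if such a flow maps the closure of a bounded smooth embedded submanifold $Q$ into $Q$ for all $t>0$, then $\overline Q$ is a closed ball of dimension $\dim Q$. We take $Q$ to be the positive part of $X$.
\end{proof}

\begin{proposition}\label{support}
Let $x\in Y_g^+$ and $i<j\le i+n+1$. Then $[j,i+n]$ is mixed if and only if $[i+1,j-1]$ contains a cycle of $g$. All points of $Y_g^+$ have the same support.
\end{proposition}

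\begin{proof}
Put $E=[j,i+n]$, $W=[i+1,j-1]$ and $r=r_g(i,j)$. If $E$ is empty then both conditions hold, so assume that $j\le i+n$.

Suppose that $W$ contains no cycle. Then there are $r+|W|$ arcs $(p,q)$ with $p<j$ and $q>i$. Their arc vectors are independent and lie in $K[i+1,j-1+n]=K\cap(\CC^E)^\perp$. On the other hand,
\begin{equation}\label{long}
\dim K[i+1,j-1+n]=|W|-1+\dim K^\perp\cap\CC^E .
\end{equation}
So $E$ is not mixed, by Lemma~\ref{rank}(b).

Suppose now that $E$ is not mixed. We claim that $|I\cap W|$ is constant on $F(E)$. If not, take $I,J\in F(E)$ with $|I\cap W|<|J\cap W|$. A nonzero term of the Pfaffian in (S2) divides the directions in which $I$ and $J$ differ into pairs $\{c,d\}$ with $I^{cd}\in\supp x$. No pair decreases $|I\cap E|$, and together they leave it unchanged, so every $I^{cd}$ lies in $F(E)$. One pair increases $|I\cap W|$. It is therefore represented by two points $c<d$ of $W\setminus I$.

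Choose $k\in W\cup E$ with $x_{I^k}\neq0$. Since $E$ is not mixed, $x_{I^w}=0$ for all $w\in W$. Hence $k\in E$, and $c<d<k<c+n$. Consider relation~\eqref{cube} in the directions $c,d,k$ at $I$. Its left side is one of the products $x_{I^c}x_{I^{dk}}$ and $x_{I^d}x_{I^{ck}}$, and both of them vanish. So the relation reads
\[
0=x_Ix_{I^{cdk}}+x_{I^{cd}}x_{I^k}.
\]
This is impossible, as the first term is nonnegative and the second is positive. The claim follows.

Let $m$ be the constant value. By the statement on chains in Lemma~\ref{rank}(a), we have $r_g(i,i+1)=r+m$ and $r_g(j-1,j)=r+|W|-m$. So $g$ moves $m$ points of $W$ to the left of $W$, and the other $|W|-m$ to its right. Thus $W$ contains no cycle.

By Lemma~\ref{rank} and~\eqref{long}, the diagram $g$ now determines $\dim K[b,c]$ for intervals of every length. Hence it determines $g_K$. As $K$ is totally nonnegative, it determines which Pl\"ucker coordinates of $K$ vanish. By Lemma~\ref{rank}(c), it determines the edges contained in $\supp x$, and these edges cover $\supp x$.
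\end{proof}

In particular, $Y_\id^+$ is the set of positive points. The next lemma is what makes every diagram occur.

\begin{lemma}\label{moves}
Let $a$ be a descent of a diagram $h$, let $g=h\star a$, and let $x\in Y_g^+$. Then $N_ax\ne0$.
\end{lemma}

\begin{proof}
Suppose that $N_ax=0$. Then every vertex of $\supp x$ meets $E=\{a,a+n+1\}$, so $K\cap\CC^E\ne0$. If $f_a\in K$, then $g(a)=a-n$. If $f_{a+n+1}\in K$, then $g(a+1)=a+n+1$. In both cases $h$ would have an arc of length $n+1$. So $K\cap\CC^E$ is spanned by a vector $z$ with two nonzero coordinates.

Every vector of $K$ is orthogonal to $z$, so its coordinates at $a+1$ and $a+n$ vanish together. Applying this to arc vectors, and using $g(a)<g(a+1)$, we get $g(a)\le a$ and $g(a+1)\ge a+1$. Let $\delta$ and $\delta'$ be $1$ when the first and second inequality respectively is strict, and $0$ otherwise. With $r=r_g(a,a+1)$, we have
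\[
r_g(a-1,a)=r+\delta,\qquad r_g(a+1,a+2)=r+\delta',\qquad r_h(a,a+1)=r+\max(1,\delta+\delta').
\]

Let $K_0$ be the image of $K$ when the two coordinates in $E$ are forgotten; it has dimension $n-2$. If $\Delta_B(K_0)\ne0$, then $\Delta_{B\cup\{a\}}(K)/\Delta_{B\cup\{a+n+1\}}(K)$ is a fixed nonzero number times $(-1)^{|B\cap[a+1,a+n]|}$. By total nonnegativity the exponent has constant parity. By basis exchange it is then a constant $d$. So $K_0$ is the direct sum of a $d$-dimensional space supported on $[a+1,a+n]$ and a space supported on the remaining coordinates. Lifting to $K$ and using $z$, we obtain
\[
\dim K[a,a+n]\ge d,\qquad \dim K[a+1,a+n+1]\ge d,\qquad r_g(a+n,a+n+1)\ge n-1-d.
\]
An isotropic subspace of $\CC^{[c,c+n]}$ vanishes at $c$ or at $c+n$. The first two inequalities therefore give $d\le r+\min(\delta,\delta')<r_h(a,a+1)$. Together with the third, and $h>g$, this contradicts~\eqref{axis} for $h$.
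\end{proof}

\begin{proposition}\label{cells}
If $a$ is a descent of a diagram $h$, then $(t,x)\mapsto u_a(t)x$ is a homeomorphism $\RR_{>0}\times Y_h^+\to Y_{h\star a}^+$. Consequently $\RR_{>0}^{\kappa(h)}\times Y_h^+\cong Y_\id^+$, and $Y_h^+$ is nonempty.
\end{proposition}

\begin{proof}
Put $g=h\star a$. By Proposition~\ref{support} and Lemma~\ref{bridge}(b), $u_a(t)Y_h^+\subset Y_g$ for all $t\ne0$. So the map is well defined and injective.

Let $y\in Y_g^+$. The support of $u_a(1)y$ contains that of $y$, so its diagram is at most $g$. By Lemma~\ref{bridge}(a) its diagram is $g$, and by Proposition~\ref{support} the two supports are equal. Thus $y_I>0$ whenever $I$ is $a$-high and $y_{I'}>0$. Such vertices $I$ exist by Lemma~\ref{moves}. Let $t$ be the minimum of $y_I/y_{I'}$ over them; it is positive and continuous in $y$. The point $u_a(-t)y$ is nonnegative and has smaller support than $y$, so it lies in $Y_h^+$. This gives a continuous inverse.

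The last statement follows by iteration and Lemma~\ref{kappa}.
\end{proof}

\begin{proposition}\label{closure}
The closure of $Y_g^+$ in $Y$ is $\bigcup_{h\ge g}Y_h^+$. The points of $Y_g^+$ have support $M_g$.
\end{proposition}

\begin{proof}
Supports can only shrink in a limit, which gives one inclusion. For the other, let $h\ge g$ and $x\in Y_h^+$. We use induction on $\kappa(h)$, the case $h=\id$ being trivial.

Let $a$ be a descent of $h$ and let $\varepsilon>0$. If $a$ is not a descent of $g$, then $g\le h\star a$. So $u_a(\varepsilon)x$ lies in the closure of $Y_g^+$, and we let $\varepsilon\to0$.

If $a$ is a descent of $g$, then $g\star a\le h\star a$. By induction and Proposition~\ref{cells}, $u_a(\varepsilon)x=\lim u_a(t_k)y_k$ with $t_k>0$ and $y_k\in Y_g^+$. The bridge changes the support of $x$, so there is an $a$-high $I$ with $x_I=0<x_{I'}$. Then
\[
t_k\le\frac{(u_a(t_k)y_k)_I}{(u_a(t_k)y_k)_{I'}}\longrightarrow\varepsilon .
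\]
Hence a subsequence of the $y_k$ converges to $u_a(t)x$ for some $t\in[0,\varepsilon]$. Again we let $\varepsilon\to0$.

The support of any point of $Y_g$ consists of $g$-admissible vertices and has no isolated vertex, so it lies in $M_g$. Conversely, the indicator function of an edge with $g$-admissible ends has diagram at least $g$. It therefore lies in the closure of $Y_g^+$, so both ends belong to the common support of the points of $Y_g^+$.
\end{proof}

Since a support determines its diagram, Theorem~2 is proved. We also see that
\[
Z_g:=\{x\in Y:\supp x\subset M_g\}=\bigcup_{h\ge g}Y_h .
\]

\section{Transcendence Bases and Laurentness}

To prove Theorem~1(i), we restrict to a facet of the cube. We show that a cell maps onto a cell and that the fibers are simplicial cones. The variables which cut out the walls of such a cone will be the new elements of the basis.

Let $T_0$ be the tiling whose vertices are the vectors $(0,\dots,0,1,\dots,1,0,\dots,0)$, including the zero vector; it is called $T_{\min}$ in~\cite{HS}. Call two sequences of positive points \emph{comparable} if the ratios of corresponding coordinates are bounded away from $0$ and $\infty$. Since the recurrence is subtraction free, it is enough to check this at the vertices of $T_0$. The limits of comparable sequences have the same support.

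\begin{lemma}\label{compare}
Let $x,\tilde x\in Y_h^+$, and let $y_k$ be positive points converging to $x$. Then there is a comparable sequence of positive points converging to $\tilde x$.
\end{lemma}

\begin{proof}
We use induction on $\kappa(h)$. For $h=\id$, take the constant sequence. Otherwise we may rotate so that $1$ is a descent of $h$. Write $u=u_1$. By induction there is a positive sequence $w_k\to u(1)\tilde x$ comparable to $u(1)y_k$.

The only $1$-high vertex of $T_0$ is $B=(1,0,\dots,0)$, so $u(t)$ changes no other variable of $T_0$. Let $\tilde y_k=u(-t_k)w_k$, where $t_k\in\RR$ is chosen so that $\tilde y_k$ agrees with $y_k$ at $B$. On $T_0$, and hence everywhere, $\tilde y_k$ is positive and comparable to $y_k$.

Take a $1$-high $I$ with $x_I=0<x_{I'}$. Then $(\tilde y_k)_I\to0$, while $(w_k)_I$ and $(w_k)_{I'}$ both tend to $\tilde x_{I'}>0$. Hence $t_k\to1$, and $\tilde y_k\to\tilde x$.
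\end{proof}

Let $n\ge3$, and let $\bar\Pi=\{I:n\notin I\}$, which is a copy of $\{0,1\}^{n-1}$. We use bars for objects attached to this smaller cube, and write $x=(\bar x,\xi)$, where $\bar x$ is the restriction of $x$ to $\bar\Pi$.

Let $p\in\bar Y$, and apply (S2) at a vertex of $\supp p$. The point $p$ fixes all of the skew matrix except the row and column of direction $n$, and $\xi$ is linear in this column. So the sets $\{\xi:(p,\xi)\in Y\}$ form a vector bundle of rank $n$ over $\bar Y$. Expanding a Pfaffian along this column also shows:
\begin{equation}\label{near}
\text{if $\xi_I\ne0$, then $I^n$ is at distance at most $1$ from $\supp p$.}
\end{equation}

In the next two propositions, $g$ is a diagram such that $M_g\cap\bar\Pi$ contains an edge. Then $Y_g^+$ restricts into a single set $\bar Y^+_{\bar g}$, where $M_{\bar g}=M_g\cap\bar\Pi$.

\begin{proposition}\label{onto}
The restriction map $Y_g^+\to\bar Y_{\bar g}^+$ is surjective.
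\end{proposition}

\begin{proof}
Let $p\in\bar Y_{\bar g}^+$. Take any $x\in Y_g^+$ and positive points $y_k\to x$. By Lemma~\ref{compare}, there are positive points $p_k\to p$ comparable to $\bar y_k$. The vertices of $T_0$ in $\bar\Pi$ are those of $\bar T_0$. Let $\tilde y_k$ be the positive solution that agrees with $p_k$ at these vertices and with $y_k$ at the other vertices of $T_0$. It restricts to $p_k$ and is comparable to $y_k$. So a subsequence converges to a point of $Y_g^+$ over $p$.
\end{proof}

For $p\in\bar Z_{\bar g}$, let $\Phi_g(p)$ be the vector space $\{\xi:(p,\xi)\in Z_g\}$. For $p\in\bar Y_{\bar g}^+$, let $C_g(p)$ be its nonnegative part, which is a pointed polyhedral cone. By Proposition~\ref{onto}, this cone spans $\Phi_g(p)$, and its relative interior is the fiber of $Y_g^+$ over $p$.

On the relative interior of a facet of $C_g(p)$ the support is constant, and the diagram is larger than $g$. So, by Lemma~\ref{necklace}, \emph{each facet is cut out by $x_J=0$ for some necklace vertex $J\notin\bar\Pi$ of $g$.}

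\begin{proposition}\label{simplicial}
The cone $C_g(p)$ is simplicial for every $p\in\bar Y_{\bar g}^+$.
\end{proposition}

\begin{proof}
We use induction on $\kappa(g)$. There are two cases.

\textbf{Case 1:} $g$ has a descent $a\not\equiv0,n-1\pmod{2n}$. Let $g'=g\star a$, so that $M_{g'}\supset M_g$. If $\bar g'=\bar g$, then $C_g(p)$ is a face of the simplicial cone $C_{g'}(p)$, and we are done. This always happens for $a\equiv n$ and $a\equiv2n-1$, since then $\bar\Pi$ has no $a$-high vertex.

For the other values of $a$, the bridge $u_a$ acts separately on $\bar x$ and $\xi$, and on $\bar x$ it is a bridge $\bar u_b$ of the smaller cube. Suppose that $\bar g'\ne\bar g$. Then $\bar g'=\bar g\star b<\bar g$, so $b$ is a descent of $\bar g$. By Proposition~\ref{cells}, a point of $Y_{g'}^+$ over $\bar u_b(1)p$ has the form $u_a(t)x$ with $t>0$ and $x\in Y_g^+$. By the same proposition in the smaller cube, $t=1$ and $\bar x=p$. So $u_a(1)$ is a linear isomorphism from $C_g(p)$ onto $C_{g'}(\bar u_b(1)p)$, which is simplicial.

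\textbf{Case 2:} $g$ is increasing on each of the blocks $[1,n-1]$ and $[n,2n]$. No arc lies within a block. The only arc that could pass over a whole block is a translate of $(0,n)$, and this would make $M_g$ disjoint from $\bar\Pi$. So, up to translation by multiples of $2n$, the arcs are
\[
(c-k,\,c)\quad(1\le c\le k)\qquad\text{and}\qquad(n-1+c-l,\,n-1+c)\quad(1\le c\le l),
\]
for some $k,l\ge0$ with $k+l\le n-1$.

At most one of these two families contributes to any $r_g(i,j)$. When the first one does, $r_g(i,j)$ is $k$ minus the number of points of $[1,n]$ outside $[j,i+n]$. The second behaves in the same way with $l$ and $[n,2n-1]$. Hence $I$ is $g$-admissible if and only if
\[
|I\cap[1,n]|\ge k\qquad\text{and}\qquad|I\cap[n,2n-1]|\ge l .
\]
Both intervals contain $n$. By~\eqref{near}, every point of $Y$ over $p$ is therefore supported on $g$-admissible vertices. So $C_g(p)$ has dimension $n$.

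We have $g(0)=k$ and $g(n)\le n$. By~\eqref{neckdef}, the necklace vertices outside $\bar\Pi$ are the $I_j(g)$ with $n+1\le j\le2n+k$. Moreover $I_j(g)=I_{j+1}(g)$ for the $k$ values $2n-k<j\le2n$. So there are at most $n$ such vertices, and $C_g(p)$ has at most $n$ facets. A pointed cone of dimension $n$ with at most $n$ facets is simplicial.
\end{proof}

\begin{theorem}\label{basis}
For every diagram $g$ there is a subset $S\subset M_g$ such that the open set $U_S=\{x\in Z_g:x_J\ne0\text{ for all }J\in S\}$ has the following properties:
\begin{enumerate}
\item[(a)] the projection $U_S\to(\CC^\times)^S$ is an isomorphism;
\item[(b)] $U_S\subset Y_g$;
\item[(c)] the preimage of $\RR_{>0}^S$ is $Y_g^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=2$ there are no relations, and $S=M_g$ works. For $n\ge3$, choose a facet of the cube containing an edge of $M_g$, and rotate it to $\bar\Pi$. Let $\bar S$ be given by induction for $\bar g$. Fix $p\in\bar Y_{\bar g}^+$ and let $m=\dim C_g(p)$. By Proposition~\ref{simplicial}, this cone has $m$ facets. Choose necklace vertices $J_1,\dots,J_m$ of $g$ which cut them out, and put
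\[
S=\bar S\cup\{J_1,\dots,J_m\}.
\]

Let $x=(\bar x,\xi)$ be any complex point of $Z_g$ with $\bar x\in\bar Y_{\bar g}$. We claim:
\begin{enumerate}
\item[(A)] if all the $x_{J_i}$ vanish, then $\xi=0$;
\item[(B)] if none of them vanishes, then $x\in Y_g$.
\end{enumerate}
Let $h\ge g$ be the diagram of $x$. We have $\supp\bar x\subset M_h\cap\bar\Pi\subset M_{\bar g}$, and the two outer supports have diagram $\bar g$. So $\bar h=\bar g$. By Proposition~\ref{onto}, there is a point $y=(p,\eta)\in Y_h^+$, and $\eta\in C_g(p)$. By Lemma~\ref{necklace}, $x_{J_i}=0$ if and only if $y_{J_i}=0$. In case (A) we get $\eta=0$, so $M_h\subset\bar\Pi$ and $\xi=0$. In case (B), $\eta$ is interior to the cone, so $h=g$. This proves the claim.

By (A), $\dim\Phi_g(q)\le m$ for every $q\in\bar Y_{\bar g}$. Since $p$ was arbitrary, equality holds for all $q\in\bar Y_{\bar g}^+$. These points are Zariski dense in the torus $\bar U_{\bar S}\subset\bar Y_{\bar g}$. The spaces $\Phi_g(q)$ are the kernels of a map of vector bundles, so by semicontinuity they have dimension $m$ on the whole torus. Hence they form a vector bundle there, and by (A) the functions $x_{J_1},\dots,x_{J_m}$ trivialize it. This proves (a), and (B) gives (b).

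Finally, let $q\in\bar Y_{\bar g}^+$. In these coordinates, $C_g(q)$ is a full dimensional cone inside $\RR_{\ge0}^m$. By (B), its boundary does not meet $\RR_{>0}^m$. So it is the whole orthant, which proves (c).
\end{proof}

The variety $Y_g^\circ$ is a nonempty open subset of the torus $U_S$. It is therefore smooth and irreducible, and every $x_I$ is a Laurent polynomial in $\{x_J\}_{J\in S}$. By (c) and Proposition~\ref{cells}, $|S|=\binom{n+1}2+1-\kappa(g)$. We also see that $Y_g^+$ is Zariski dense in $Y_g^\circ$. Only part (ii) of Theorem~1 remains.

\begin{theorem}\label{tilings}
Let $T$ be a rhombus tiling and let $h$ be a diagram. The basis of $T$ gives rise to a transcendence basis for the coordinate ring of $Y_h^\circ$ consisting of Laurent monomials in the $x_I$, $I\in M_h$. In this basis each of these $x_I$ is a Laurent polynomial with integer coefficients and has a subtraction free expression. It is obtained from the Laurent polynomial for $T$ by monomial changes of variables and by setting $\kappa(h)$ variables to zero.
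\end{theorem}

\begin{proof}
For $h=\id$, this is the theorem of Henriques and Speyer. Otherwise let $a$ be a descent of $h$, and let $g=h\star a$. By induction we have such a basis $y_1,\dots,y_d$ for $g$, with $x_I=P_I(y_1,\dots,y_d)$ for $I\in M_g$.

Pull functions back along the map $\RR_{>0}\times Y_h^+\to Y_g^+$ of Proposition~\ref{cells}, and let $\nu$ be the order of vanishing at $t=0$. The leading term of $x_I$ is $x_I$ if $I\in M_h$, and is $tx_{I'}$ if $I\in M_g\setminus M_h$. So the leading coefficient $\hat y_i$ of $y_i$ is a Laurent monomial in the variables of $M_h$, and it is positive on $Y_h^+$.

After an invertible monomial change of the $y_i$, we may assume that $\nu(y_1)\ge0$ and that $\nu(y_i)=0$ for $i>1$. Each $P_I$ is a quotient of polynomials with positive coefficients, so no leading terms cancel when we substitute. If $\nu(y_1)$ were $0$, then every $\nu(x_I)$ would be $0$, contradicting $M_h\ne M_g$. So $\nu(y_1)>0$, and $\nu(x_I)$ is $\nu(y_1)$ times the order of $P_I$ in $y_1$. For $I\in M_h$ this order is $0$, and
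\[
x_I=P_I(0,\hat y_2,\dots,\hat y_d)
\]
on $Y_h^+$, hence on $Y_h^\circ$. The right side is an integral Laurent polynomial with a subtraction free expression. The $d-1$ functions $\hat y_2,\dots,\hat y_d$ generate the function field of $Y_h^\circ$, which has dimension $d-1$. So they form a transcendence basis.
\end{proof}

\section{Speculations and Remarks}\label{remarks}

For larger boxes, the pattern of zeros no longer controls the boundary of the positive part. Take the box $\{0,1,2\}\times\{0,1\}^2$, on which the recurrence is
\[
x_{c+1,0,1}\,x_{c,1,0}=x_{c,0,0}\,x_{c+1,1,1}+x_{c+1,1,0}\,x_{c,0,1}+x_{c,1,1}\,x_{c+1,0,0},\qquad c=0,1.
\]
Both equations are linear and homogeneous in the four variables of the middle layer. For generic outer layers they have a solution with no zero entry, which can be scaled to zero. So the closure of the nowhere vanishing solutions contains every point whose middle layer is zero. On positive solutions, however, the ratio $x_{c,0,1}/x_{c,1,0}$ increases with $c$. Thus, among the nonnegative points whose support is the two outer layers, some are limits of positive solutions and some are not. A theory for larger boxes would need functions beyond the variables $x_I$.

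Our bases of variables come from chains of faces of the cube. For a general tiling, Theorem~\ref{tilings} gives only a basis of monomials, and we have not proved that it can be replaced by a basis of variables. In the case of positroids, every reduced plabic graph gives a basis of Pl\"ucker coordinates~\cite{MS}. One would like a class of planar tilings for every diagram, connected by flips, that includes both rhombus tilings and the duals of plabic graphs.

Finally, we have shown that the closure of the largest cell of $X$ is a ball. We expect that the same is true of every cell, so that the decomposition of Theorem~2 is a regular CW complex, but we have not proved it.

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{CS} G.~Carroll and D.~Speyer, The cube recurrence, \emph{Electron. J. Combin.} 11 (2004), R73.

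\bibitem{Ch} C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, The Laurent phenomenon, \emph{Adv. in Appl. Math.} 28 (2002), 119--144.

\bibitem{GKL} P.~Galashin, S.~Karp and T.~Lam, The totally nonnegative Grassmannian is a ball, \emph{Adv. Math.} 397 (2022), 108123.

\bibitem{Ge} T.~George, The twist for electrical networks and the inverse problem, arXiv:2305.10074.

\bibitem{HS} A.~Henriques and D.~Speyer, The multidimensional cube recurrence, \emph{Adv. Math.} 223 (2010), 1107--1136.

\bibitem{Hu} A.~Hultman, The combinatorics of twisted involutions in Coxeter groups, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2787--2798.

\bibitem{KLS} A.~Knutson, T.~Lam and D.~Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem{La} T.~Lam, Totally nonnegative Grassmannian and Grassmann polytopes, arXiv:1506.00603.

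\bibitem{LP} T.~Lam and P.~Pylyavskyy, Laurent phenomenon algebras, arXiv:1206.2611.

\bibitem{MS} G.~Muller and D.~Speyer, The twist for positroid varieties, \emph{Proc. Lond. Math. Soc.} 115 (2017), 1014--1071.

\bibitem{Oh} S.~Oh, Positroids and Schubert matroids, \emph{J. Combin. Theory Ser. A} 118 (2011), 2426--2435.

\bibitem{Po} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Sc} J.~Scott, Grassmannians and cluster algebras, \emph{Proc. London Math. Soc.} 92 (2006), 345--380.

\bibitem{Sh} O.~Shevchenko, Rotationally symmetric plabic graphs and the Lagrangian Grassmannian, arXiv:2511.23446.

\end{thebibliography}

\end{document}
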